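# The Multiplicative Gains of Coded Caching and Antennas under Delayed Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user cache-aided MISO broadcast channel (BC) with delayed channel state information at the transmitter (CSIT) and any number $L$ of transmit antennas. Let $\gamma$ be the cached fraction of the library, with $K\gamma$ an integer, and let $R=K(1-\gamma)/(1+K\gamma)$ be the single-antenna coded-caching delivery time. Among all schemes that cache arbitrary functions of individual files, the optimal delivery time is shown to be
$$\frac RL+\log\min\Big\{L,\frac{K}{1+K\gamma}\Big\}+O(1),$$
with an absolute constant. The same scheme is within a factor of 4 of optimal when the placement is unrestricted.

Thus, when $R\gg L\log L$, completely outdated feedback gives about $L(1+K\gamma)$ degrees of freedom (DoF), the product of the multiplexing gain and the caching gain. The known delayed-CSIT scheme gives at most $L+K\gamma$. The antennas need not cooperate. We also prove that, with two antennas and at least six users, no linear scheme attains the Maddah-Ali–Tse outer bound.

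## I. Introduction

Coded caching [2] lets one transmission serve $\Gamma+1$ users, where $\Gamma=K\gamma$. Zhang and Elia [1] combined it with the delayed-CSIT scheme of Maddah-Ali and Tse (MAT) [3]. They obtained a delivery time of about $\log(1/\gamma)$, optimal within a factor of 4. Their transmitter has $K$ antennas, of which $K-\Gamma$ are used.

Caching matters most when users far outnumber antennas, and there this combination yields at most $L+\Gamma$ sum DoF (Section II-A). The same sum governs one-shot linear schemes with perfect CSIT [4]–[6]. To our knowledge, product-type gains have so far required interference alignment with instantaneous CSIT [7]. With the sum, a fixed number of antennas gives no reduction in delivery time as $K\to\infty$. The outer bound of [3] leaves room for a reduction by a factor close to $L$.

We show that this reduction is achievable, and we determine the delivery time up to an additive constant for every $L$.

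Several ingredients come from earlier work. Matching slots by their channel states is ergodic alignment [8]. Kang and Choi [9] used it with delayed CSIT by retransmitting differences, which is essentially our phase $j=1$. The compression ratio $j/(j+1)$ appears in Yao and Jafar's work on computation broadcast [11]. Polynomials in the channel coefficients with a negligible boundary go back to [10]. Our outer bounds combine the degraded-channel argument of [3] with arguments in the spirit of the two converses of [12].

### A. Cache-aided broadcast channel model

A transmitter with $L$ antennas holds a library $\mathcal W=(W_1,\dots,W_N)$ of $N\ge K$ independent uniform files of $F$ bits. During placement, user $k$ stores a function $Z_k$ of the library, of at most $MF$ bits. We set $\gamma=M/N$ and take $\Gamma=K\gamma\in\{0,\dots,K-1\}$.

During delivery, user $k$ requests $W_{d_k}$ and receives
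$$y_k(t)=\mathbf h_k(t)^T\mathbf x(t)+z_k(t),\qquad t=1,\dots,n.$$
The input $\mathbf x(t)\in\mathbb C^L$ has average power at most $P$. The matrix with rows $\mathbf h_k(t)^T$ is $\mathbf H(t)$.

A placement is *file-wise* if $Z_k=(Z_{k,1},\dots,Z_{k,N})$, where $Z_{k,i}$ is an arbitrary, possibly nonlinear, function of $W_i$. This includes uncoded placement and MDS coding within files.

### B. Measures of performance

The delivery time $T$ is the limit of $n\log_2P/F$, as $F\to\infty$ and then $P\to\infty$, with vanishing error probability for every request. Its optimum is $T^*$ over all schemes, and $T^*_{\rm fw}$ over schemes with file-wise placement and arbitrary delivery. The sum DoF is $K(1-\gamma)/T$.

### C. Notation and assumptions

We write $[n]=\{1,\dots,n\}$ and $H_n=\sum_{i=1}^n1/i$, with $H_0=0$. Throughout,
$$g=\Gamma+1,\qquad R=\frac{K-\Gamma}{g},\qquad m=\Big\lfloor\frac Kg\Big\rfloor,\qquad s=\min\{L,m\}.$$
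Since $R+1=(K+1)/g$, we have $m-1<R\le m$.

*Main assumptions.* All channel entries and noises are i.i.d. $\mathcal{CN}(0,1)$. The input $\mathbf x(t)$ is a function of the library, the requests and $\mathbf H(1),\dots,\mathbf H(t-1)$. The receivers know all channel matrices when they decode.

## II. Performance of the cache-aided MISO BC with $L$ antennas

We first state the outer bounds, which are proved in Section V.

**Lemma 1.**

(a) For arbitrary placement,
$$T^*\ge\Lambda:=\sum_{k=1}^m\frac{1-k/(R+1)}{\min\{k,L\}}\ge\frac R{2L}+H_s-\frac32 .$$

(b) For file-wise placement, $T^*_{\rm fw}\ge R/L+H_s-4$.

(c) Even with perfect instantaneous CSIT, file-wise placement needs $T\ge(R-1)/L$.

The main result follows.

**Theorem 1.** Let $q=\lceil m/L\rceil$ if $m>L$, and $q=0$ otherwise. With delayed CSIT and uncoded placement, the time
$$T=\min\Big\{R,\ \frac Rm\,(q+H_{s-1}+1)\Big\}\tag{1}$$
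is achievable. It satisfies
$$\frac RL+H_s-4\ \le\ T^*_{\rm fw}\ \le\ T\ \le\ \frac RL+H_s+2,\tag{2}$$
$$T<4T^*,\qquad T\le 2T^*+4.\tag{3}$$
It remains achievable if the antennas are separate transmitters, each storing a fraction $1/L$ of the library and knowing the past channel matrices.

*Proof.* Section III gives the scheme, and Section VI bounds the gaps. ∎

Since $K(1-\gamma)=gR$, the upper bound in (2) gives the following.

**Corollary 1.1.** The scheme achieves a sum DoF of at least
$$\frac{L(\Gamma+1)}{1+L(H_L+2)/R}.$$

### A. Multiplicative DoF gains

For comparison, let $a_j$ be $j$ times the order-$j$ DoF achieved in [3, Thm. 4]. That theorem reads
$$a_j=\frac{q_j+1}{1/j+q_j/a_{j+1}},\qquad q_j=\min\{L-1,K-j\},\qquad a_K=K.$$
A harmonic mean is at most the arithmetic mean, so $a_j\le j+L-1$ by downward induction. The construction of [1], run with $L$ antennas, therefore has sum DoF $a_g\le L+\Gamma$. Corollary 1.1 replaces this sum by a product whenever $R\gg L\log L$.

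For example, take $\gamma=10^{-3}$ and $K\to\infty$. A sum DoF of $L+\Gamma$ gives $T\to999$ for every fixed $L$. Theorem 1 gives about $103.8$ for $L=10$, $16.2$ for $L=100$ and $8.5$ for $L=1000$. The scheme of [1] reaches $6.9$ with a number of antennas that grows with $K$.

### B. Practical ramification: the price of stale feedback

By (2) and Lemma 1(c), replacing delayed CSIT by perfect CSIT saves at most $H_s+3$ units of time under file-wise placement. When $R\gg L\log L$, this is a vanishing fraction of $T$.

Theorem 1 also shows that about $1/\gamma$ non-cooperating antennas give $T=\log(1/\gamma)+O(1)$ for any number of users. These are high-SNR statements, and the block length of the scheme is very large.

### C. An additive loss is unavoidable for linear schemes

The MAT outer bound [3, Thm. 2] applies to the delivery of the coded-caching XORs as multicast messages. For $L=2$ it reads $T\ge(R+1-\gamma)/2$. MAT attained it for $K=3$, $\Gamma=0$, and left the general case with few antennas open.

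Call a scheme *linear multicast* if it treats the XORs of [2] as independent multicast messages and is linear in the sense of [13]. That is, the inputs are linear combinations of message symbols with coefficients depending on past channels, and the users solve linear equations. The schemes of [1], [3] and Section III are of this type. For $\Gamma=0$ this is the class of all linear schemes.

**Theorem 2.** Let $L=2$, $K\ge6$ and $\Gamma\le(K-1)/2$. Every linear multicast scheme has
$$T\ge\frac{R+1-\gamma}2+\frac{1-\gamma}{2464}.$$
For $\Gamma=0$, it has $T\ge\frac{K+1}2+\frac1{154}$.

The proof is in Section VII.

## III. Cache-aided regridding scheme

*Key idea behind the scheme.* The data are first sent uncoded, one symbol per antenna. Once the channels are known, polynomial interpolation makes these transmissions equivalent to transmissions over a fixed grid of channel matrices. We shift the grid by the users' demands. This lets us replace $j+1$ data vectors, of which each user wants $j$ linear functions, by $j$ vectors of which each user wants $j+1$. The number of phases depends on the number of antennas, not on $K$.

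Only $s$ antennas are active at a time. In this section vectors have $s$ entries, $\mathbf H(t)$ is $K\times s$, and $D=Ks$. Noise is ignored until Section III-C.

### A. Placement phase

We use the placement of [2]. Each file is split into equal subfiles $W_{i,\tau}$, indexed by the $\Gamma$-subsets $\tau\subset[K]$. User $k$ stores those with $k\in\tau$. It then suffices to deliver, for each $g$-subset $\psi$, the XOR
$$X_\psi=\bigoplus_{k\in\psi}W_{d_k,\psi\setminus\{k\}}$$
to the users in $\psi$. The XORs have $RF$ bits in total, so plain multicasting achieves $T=R$.

### B. Delivery

Consider all ordered $m$-tuples of pairwise disjoint $g$-subsets. Every $\psi$ occurs equally often in every position. Split each $X_\psi$ equally among its occurrences and encode each piece into channel symbols. This produces groups of $m$ symbols, and each user wants at most one symbol of each group.

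A *task* consists of some data vectors $\mathbf u_i\in\mathbb C^s$ and, for each user, a list of wanted values $\mathbf b^T\mathbf u_i$ with fixed coefficient vectors $\mathbf b$. A *protocol* serves a number of copies of a task in a fixed number of slots, subject to two conditions.

- Antenna $\ell$ sends linear combinations of the $\ell$-th entries of the data vectors, with coefficients depending only on past channels.
- Almost surely, each wanted value is a linear combination of the user's outputs, with coefficients depending only on the channels.

The *cost* of a task is the infimum of the number of slots per copy. Let $c_j$ be the supremum of the costs of tasks with one vector and at most $j$ wanted values per user. A protocol works for all data values, so it can also be applied to vectors computed from earlier data and channels.

**Lemma 2 (regridding).** Fix an integer $\nu\ge1$ and a matrix $\mathbf B\in\mathbb C^{K\times s}$ with rows $\mathbf b_k^T$. Let $\mathcal G=[\nu]^{K\times s}$, and write $\mathbf a_k^T$ for the rows of $\mathbf A\in\mathcal G$. Given vectors $\mathbf u(1),\dots,\mathbf u(\nu^D)$, there is a transmission of $\nu^D(1+D/\nu)$ slots after which every user $k$ knows
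$$(\mathbf a_k+\mathbf b_k)^T\tilde{\mathbf u}(\mathbf A)\quad\text{for all }\mathbf A\in\mathcal G,\qquad\text{where }\tilde{\mathbf u}(\mathbf A)=\sum_t\lambda_{\mathbf A,t}\,\mathbf u(t).$$
The square matrix of scalars $(\lambda_{\mathbf A,t})$ depends only on the channels of these slots and is almost surely invertible. Antenna $\ell$ uses only $\ell$-th entries.

*Proof.* Send $\mathbf u(t)$ in slot $t$, and put $\mathbf E(t)=\mathbf H(t)-\mathbf B$. Let $p(x)=\prod_{a=1}^\nu(x-a)$, and let
$$\lambda_a(x)=\frac{p(x)}{p'(a)(x-a)},\qquad a\in[\nu],$$
be the Lagrange polynomials. Define
$$\lambda_{\mathbf A,t}=\prod_{k,\ell}\lambda_{A_{k\ell}}\big(E_{k\ell}(t)\big).$$
The determinant of this matrix is a polynomial in the channel entries. It equals $\pm1$ when the matrices $\mathbf E(t)$ enumerate $\mathcal G$. Hence it is almost surely nonzero.

User $k$ can compute
$$\sum_t\lambda_{\mathbf A,t}\,y_k(t)=(\mathbf a_k+\mathbf b_k)^T\tilde{\mathbf u}(\mathbf A)+\sum_{\ell=1}^s\ \sum_t\big(E_{k\ell}(t)-A_{k\ell}\big)\lambda_{\mathbf A,t}\,u_\ell(t).$$
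Since $(x-a)\lambda_a(x)=p(x)/p'(a)$, the $\ell$-th correction term equals $1/p'(A_{k\ell})$ times
$$\sum_t p\big(E_{k\ell}(t)\big)\prod_{(k',\ell')\ne(k,\ell)}\lambda_{A_{k'\ell'}}\big(E_{k'\ell'}(t)\big)\,u_\ell(t).\tag{4}$$
This scalar does not depend on $A_{k\ell}$. So for each pair $(k,\ell)$ there are only $\nu^{D-1}$ such scalars, and antenna $\ell$ can compute them.

Each scalar (4) is sent alone in one slot. This takes $D\nu^{D-1}$ slots, after which the users subtract the corrections. ∎

If $m\le L$, a group is a single vector with at most one wanted value per user, and it goes directly to phase 1. Otherwise it first passes through phase 0.

*Phase 0 (for $m>L$).* Arrange the group into vectors $\mathbf u_1,\dots,\mathbf u_q$, padding with zeros. User $k$ wants one value $\mathbf b_k^T\mathbf u_{i(k)}$, where $\mathbf b_k$ may be zero.

Take $\nu^D$ copies of the task. For each $i$, apply Lemma 2 to the copies of $\mathbf u_i$. Row $k$ of the shift is $\mathbf b_k^T$ if $i=i(k)$, and zero otherwise. For each $\mathbf A\in\mathcal G$, form
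$$\mathbf v(\mathbf A)=\sum_{i=1}^q\tilde{\mathbf u}_i(\mathbf A).$$
Pass this vector to phase 1, with user $k$ wanting $\mathbf a_k^T\mathbf v(\mathbf A)$.

*Phase $j$ ($1\le j<s$).* The task has one vector, and user $k$ wants the values with coefficients $\mathbf b_{k,1},\dots,\mathbf b_{k,j}$. Put $\mathbf b_{k,0}=\mathbf 0$.

Take $j+1$ batches of $\nu^D$ copies, indexed by $i=0,\dots,j$. Apply Lemma 2 to batch $i$, with the shift whose rows are $\mathbf b_{k,i}^T$. For each $\mathbf A\in\mathcal G$, form
$$\mathbf v_i(\mathbf A)=\tilde{\mathbf u}_i(\mathbf A)-\tilde{\mathbf u}_0(\mathbf A),\qquad i\in[j].$$
Pass each of these vectors to phase $j+1$, with user $k$ wanting the values with coefficients $\mathbf a_k,\mathbf b_{k,1},\dots,\mathbf b_{k,j}$.

*Phase $s$.* The entries of each vector are sent one per slot, so every user learns the whole vector.

In every phase, the $\ell$-th entry of a new vector depends only on $\ell$-th entries of old vectors. The new demand coefficients do not depend on the channels.

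### C. Decoding

Decoding runs backwards. Suppose phase $j+1$ has been decoded, where $j\ge1$, and fix $\mathbf A$. For each $i\in[j]$, user $k$ computes
$$\mathbf b_{k,i}^T\tilde{\mathbf u}_0=(\mathbf a_k+\mathbf b_{k,i})^T\tilde{\mathbf u}_i-\mathbf a_k^T\tilde{\mathbf u}_0-(\mathbf a_k+\mathbf b_{k,i})^T\mathbf v_i .$$
The first two terms on the right come from Lemma 2, and the third from phase $j+1$. Adding $\mathbf b_{k,i}^T\mathbf v_{i'}$ gives $\mathbf b_{k,i}^T\tilde{\mathbf u}_{i'}$ for every $i'\in[j]$. The user does this for all $\mathbf A$ and inverts the matrix $(\lambda_{\mathbf A,t})$ of each batch. This yields all its wanted values.

In phase 0, the sum over $i$ of the values supplied by Lemma 2 is
$$\mathbf a_k^T\mathbf v(\mathbf A)+\mathbf b_k^T\tilde{\mathbf u}_{i(k)}(\mathbf A).$$
The user subtracts the first term and inverts as before.

We now restore the noise and the power constraint. Fix a protocol, which is a finite object independent of $P$, and use data symbols of magnitude at most $\sqrt P$. Divide each input by a positive number depending only on past channels, so that $\|\mathbf x(t)\|^2\le P$. The receivers can undo this scaling.

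Each wanted symbol is then obtained free of interference, in Gaussian noise whose variance $\sigma^2$ depends only on the channels and is almost surely finite. A uniform input on the disc gives mutual information at least
$$\mathbb E\big[\max\{0,\log_2(P/(e\sigma^2))\}\big].$$
By Fatou's lemma, this is at least $(1-o(1))\log_2P$. Coding each symbol position across independent repetitions of the protocol achieves this rate at all its intended users. Each user then recovers its XORs and, with its cache, its file.

### D. Calculation of $T$

There are finitely many grid points. By running enough copies in parallel, the tasks passed to phase $j+1$ can therefore be served at a cost arbitrarily close to $c_{j+1}$ each, or less. Letting $\nu\to\infty$ gives
$$c_j\le1+\frac j{j+1}\,c_{j+1}\quad(1\le j<s),\qquad c_s\le s.$$
Dividing by $j$ and telescoping, we get $c_1\le H_{s-1}+1$.

Phase 0 adds $q$, so a group costs at most $q+H_{s-1}+1$. There are $(1+o(1))RF/(m\log_2P)$ groups, which proves (1).

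For separate transmitters, time-share over the $L$ cyclic shifts of the antenna labels. Each antenna then carries exactly a fraction $1/L$ of every XOR. Let antenna $\ell$ store the $\ell$-th of $L$ equal parts of every subfile, and carry the XORs of those parts. The protocol asks nothing more of it.

## IV. Conclusions

With delayed CSIT, $L$ antennas divide the coded-caching delivery time by $L$, at an additive cost that is logarithmic in $L$. Under file-wise placement this is optimal up to an absolute constant.

Some questions remain open. When caches may code across files, our bounds on the term $R/L$ differ by a factor of 2, as do the bounds of [12] for the shared link. We do not determine the exact additive constant. Theorem 2 does not cover nonlinear schemes or $K\in\{4,5\}$.

## V. Appendix – Proof of Lemma 1

Entropies and mutual informations are divided by $F$. Let $\tau=n\log_2P/F$, which we may assume is bounded. The term $o(1)$ vanishes as $F\to\infty$ and then $P\to\infty$.

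### A. A chain of degraded receivers

Fix a request vector, and let $Y_{[j]}$ be all the outputs of users $1,\dots,j$. For a function $\Omega$ of the library, put
$$\Phi_j(\Omega)=I(\mathcal W;Y_{[j]}\mid\Omega,\mathbf H^n).$$
We use four facts.

1. $\Phi_1(\emptyset)\le\tau+o(1)$, by the power constraint.
2. If $\Omega'$ is also a function of the library, then $\Phi_j(\Omega)=I(\Omega';Y_{[j]}\mid\Omega,\mathbf H^n)+\Phi_j(\Omega,\Omega')$.
3. $\Phi_j(\Omega)/j\ge\Phi_{j+1}(\Omega)/(j+1)$.
4. If $L\le j\le K$, then $\Phi_K(\Omega)\le\Phi_j(\Omega)+o(1)$.

For Fact 3, write
$$F\,\Phi_j(\Omega)=\sum_t\Big[h\big(Y_{[j]}(t)\mid Y_{[j]}^{t-1},\Omega,\mathbf H^t\big)-j\log_2\pi e\Big],$$
with unnormalized differential entropies. Conditioning also on the past outputs of user $j+1$ can only lower each term. The current channels and noises are i.i.d. across users, and independent of $\mathbf x(t)$ and of the past. So, under this conditioning, all $j$-subsets of $Y_{[j+1]}(t)$ have the same entropy. Han's inequality gives the claim.

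For Fact 4, let $\mathbf H_L$ be the first $L$ rows of $\mathbf H(t)$. The first $L$ outputs determine $y_k(t)$ up to Gaussian noise of variance $1+\|\mathbf h_k^T\mathbf H_L^{-1}\|^2$. The logarithm of this variance has finite mean. The other outputs therefore add only $O(n/F)=o(1)$.

Define
$$\Omega_k=(Z_1,\dots,Z_k,W_{d_1},\dots,W_{d_k}),\qquad u_k=H(W_{d_k}\mid\Omega_{k-1},Z_k).$$
Fact 2 and Fano's inequality give $\Phi_k(\Omega_{k-1})\ge u_k+\Phi_k(\Omega_k)-o(1)$. Alternating this with Fact 3 for $k<L$, and with Fact 4 for $k\ge L$, we get for every $r\in[K]$
$$\tau\ge\sum_{k=1}^r\frac{u_k}{\min\{k,L\}}+\frac{\Phi_r(\Omega_r)}{\min\{r,L\}}-o(1).\tag{5}$$

### B. Arbitrary placement

Average over uniformly random distinct requests, and denote averages by a bar. Given $\Omega_{k-1}$ and $Z_k$, the remaining $N-k+1$ files have joint entropy at least $N-k+1-kM$. For $k\le m$ it follows that
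$$\bar u_k\ge1-\frac{kM}{N-k+1}\ge1-\frac{k\Gamma}{K-k+1}\ge1-\frac k{R+1}.\tag{6}$$
The second step uses $N\ge K$. The third is equivalent to $gk\le K+1$. Taking $r=m$ in (5) gives $T^*\ge\Lambda$.

Put $\rho=R+1$, so that $m<\rho\le m+1$. The inequality $(\rho-m)(\rho-m-1)\le0$ is equivalent to $\sum_{k\le m}(1-k/\rho)\ge R/2$. Hence
$$\Lambda\ge\frac R{2L}+\Lambda_0,\tag{7}$$
where
$$\Lambda_0=\sum_{k=1}^s\Big(\frac1k-\frac1L\Big)\Big(1-\frac k\rho\Big)=H_s-\frac sL-\frac s\rho+\frac{s(s+1)}{2L\rho}.$$
For $x,y\in[0,1]$ we have $x+y-xy/2\le3/2$. Thus $\Lambda_0\ge H_s-3/2$, which proves (a).

### C. File-wise placement

Fix $r\ge0$ with $Q:=K-r-\Gamma\ge1$. Choose $r+Q$ distinct files uniformly at random. The first $r$ are the requests $W_{d_1},\dots,W_{d_r}$, and the others are called $V_1,\dots,V_Q$.

Suppose that $\Phi_K(\Omega_r)\le\kappa$ for all requests of the other users, where $\kappa$ may depend on $d_1,\dots,d_r$. We claim that
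$$\bar\kappa\ge R-\frac rg-\frac{g-1}{g+1}\,(2r+1)-o(1).\tag{8}$$

Run the delivery $g$ times with the same library and independent channels and noises. In run $i$, the first $r$ users keep their requests, and user $r+i+j-1$ requests $V_j$ for each $j\in[Q]$. The remaining requests are arbitrary. Let $O_i$ consist of all outputs and channels of run $i$.

Let $\Theta$ consist of $Z_1,\dots,Z_r$ and all files other than $V_1,\dots,V_Q$. Put $J(\cdot)=I(\mathcal W;\cdot\mid\Theta)$. The runs, files and caches are conditionally independent given $\mathcal W$, so $J$ is monotone and submodular on sets of them. Also $J(O_i)\le\kappa$, by Fact 2.

Define
$$E(i,j)=\{O_1,\dots,O_i,V_{j+1},\dots,V_Q\},$$
$$\alpha(i,j)=J\big(E(i,j)\big),\qquad\zeta(i,j)=J\big(Z_{r+i+j},E(i,j)\big).$$
User $k=r+i+j-1$ decodes $V_j$ from $Z_k$ and $O_i$. By Fano's inequality and then submodularity,
$$\zeta(i,j-1)\le J\big(Z_k,E(i,j)\big)+o(1)\le\zeta(i-1,j)+\alpha(i,j)-\alpha(i-1,j)+o(1).$$

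Sum this over $i\in[g]$ and $j\in[Q]$. The interior terms $\zeta$ cancel. Using $\zeta(g,j)\ge\alpha(g,j)$, we obtain
$$\alpha(g,0)+\sum_{i=1}^{g-1}\zeta(i,0)\le\alpha(g,Q)+\sum_{j=1}^Q\big[\zeta(0,j)-\alpha(0,j)\big]+\sum_{i=1}^{g-1}\zeta(i,Q)+o(1).$$

The pieces $Z_{k,i}$ of one cache are independent. So the piece belonging to a random file has average entropy at most $\gamma$. On average, therefore:

- each of the $g$ terms on the left is at least $H(V_1,\dots,V_Q\mid\Theta)\ge Q(1-r\gamma)$;
- $\alpha(g,Q)\le g\bar\kappa$;
- $\zeta(0,j)-\alpha(0,j)\le j\gamma$;
- $\zeta(i,Q)\le i\bar\kappa+Q\gamma$.

These bounds give
$$\frac{g(g+1)}2\,\bar\kappa\ge gQ(1-r\gamma)-\frac{\gamma Q(Q+2g-1)}2-o(1).$$
Since $Q+2g-1\le K+g$ and $K\gamma=g-1$, we get
$$\bar\kappa\ge\frac Qg-\frac{Q\gamma}{g+1}(2r+1)-o(1).$$
Now $Q/g=R-r/g$ and $Q\gamma\le g-1$, which proves (8).

*Proof of (b).* If $m\le L$, then $R/L\le1$ and (b) follows from (a). If $m>L$, take $r=L$. Then $Q\ge1$, because $K\ge g(L+1)$. By (5) and Fact 4, we may take
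$$\kappa=L\Big(\tau-\sum_{k\le L}u_k/k\Big)+o(1).$$
We have $2L+1\le3L$ and $\frac1g+3\,\frac{g-1}{g+1}\le3$. So (8) gives $\bar\kappa\ge R-3L-o(1)$. By (6), $\sum_{k\le L}\bar u_k/k\ge H_L-1$. Hence $\tau\ge R/L+H_L-4-o(1)$.

*Proof of (c).* The proof of (8) does not use the CSIT assumption. An $L$-input channel has at most $L$ DoF, so $\Phi_K(\emptyset)\le L\tau+o(1)$. Taking $r=0$ in (8) gives $L\tau\ge R-1-o(1)$. ∎

## VI. Appendix – Bounding the gap to optimal

Recall that $R\le m$. If $m\le L$, then (1) gives $T\le H_{m-1}+1$. If $m>L$, then $q\le(m+L-1)/L$, and
$$T\le\frac RL+H_L+2-\frac2L.\tag{9}$$
These bounds and Lemma 1(b) prove (2). Lemma 1(a) then gives $T\le2T^*+5-H_s\le2T^*+4$. It remains to show that $T<4\Lambda$.

*Case 1 ($m=1$).* Here $T\le R\le1$ and $\Lambda=R/(R+1)\ge R/2$.

*Case 2 ($2\le m\le L$).* Here $\Lambda=H_m-m/\rho>H_m-1$. Therefore $4\Lambda-T>3H_m+1/m-5\ge0$.

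*Case 3 ($m>L$ and $L\le2$).* We have $T\le R$. By (7), $\Lambda\ge R/2$ if $L=1$, and $\Lambda>R/4$ if $L=2$.

*Case 4 ($m>L\ge3$).* Here $R>L$ and $\rho>L+1$. Thus
$$\Lambda_0=H_L-1-\frac{L-1}{2\rho}>H_L-\frac32+\frac1{L+1}.$$
With (7) and (9), this gives
$$4\Lambda-T>3H_L-7+\frac4{L+1}+\frac2L.$$
The right side is positive for $L=3,4,5$ by direct evaluation. For $L\ge6$ it is positive because $3H_L>7$. ∎

## VII. Appendix – Proof of Theorem 2

The scheme must create many linear forms that six users can all separate from their interference. We show that each time a user acquires such a form, another form is normally lost to that user.

### A. Setup

Let $\mathcal M$ be the space of linear forms in all message symbols. Let $\mathcal V_k$ be the subspace of forms in the symbols that user $k$ wants, and put $f=\dim\mathcal V_k$. Then $\dim\mathcal M=fK/g$, and a file has $f/(1-\gamma)$ symbols. With $\Delta=2n-\dim\mathcal M-f$, we have
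$$T=\frac{R+1-\gamma}2+\frac{(1-\gamma)\Delta}{2f}.\tag{10}$$

Let $X_t$ be the span of the two forms sent in slot $t$. Let $\mathcal X$ be the span of all forms sent so far, and $\mathcal Y_k$ the span of those received so far by user $k$. Put
$$C_k=\mathcal V_k+\mathcal Y_k,\qquad\bar C_k=\mathcal V_k+\mathcal X.$$

If a subspace $U$ is determined independently of $\mathbf h_k(t)$, then almost surely the form $y_k(t)$ lies in $U$ only if $X_t\subset U$. We fix a realization in which this holds for the finitely many subspaces used below, any two users' channels are linearly independent in every slot, and all users decode. At the end, $C_k=\mathcal Y_k$ and $\mathcal X=\bar C_k=\mathcal M$.

Call slot $t$ *clean* for user $k$ if $X_t\subset C_k$ before the slot. In each of the $n_k$ other slots, $\dim C_k$ grows by one and $\dim\bar C_k$ grows by some $r_{k,t}\le2$. Summing over these slots, define
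$$w_k=\sum_t(2-r_{k,t})=2n_k-(\dim\mathcal M-f).$$
At the end $\dim\mathcal Y_k=f+n_k$, so
$$n-\dim\mathcal Y_k=\frac{\Delta-w_k}2,\qquad0\le w_k\le\Delta.\tag{11}$$

For $S\subset[K]$, let $C_S=\bigcap_{k\in S}C_k$. Let $d_S$ be its final dimension, and let $d_i=\max_{|S|=i}d_S$. Any two users' outputs together span $\mathcal M$, so
$$d_2\le2n-\dim\mathcal M=f+\Delta.\tag{12}$$
Put $\beta=\Gamma/(K-1)\le1/2$. Counting the messages wanted by all of $S$ shows that initially $\dim C_S\le f\beta^{|S|-1}$.

### B. Few forms are common to six users

Fix $S$ with $|S|=i\ge3$. Within each slot, update the pairs $(C_k,\bar C_k)$ one user at a time. For $k\in S$, put $A=C_{S\setminus\{k\}}$ and
$$\delta_k=\dim(A\cap\bar C_k)-\dim(A\cap C_k).$$
Initially $\delta_k=0$, and finally $\delta_k=d_{S\setminus\{k\}}-d_S$.

The number $\delta_k$ is the dimension of the image of $A\cap\bar C_k$ in $\bar C_k/C_k$. It therefore does not decrease when another user is updated. It also does not decrease at an update of user $k$ that leaves $C_S$ unchanged.

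Suppose an update of user $k$ enlarges $C_S$. Then $y_k(t)\in(A+C_k)\setminus C_k$, so the slot is not clean for $k$. The space $A+C_k$ was determined independently of $\mathbf h_k(t)$, so $X_t\subset A+C_k$. Thus $A+\bar C_k$ is unchanged, and $\dim(A\cap\bar C_k)$ grows by $r_{k,t}$. Hence $\delta_k$ changes by $r_{k,t}-1=1-(2-r_{k,t})$.

If user $k$ enlarges $C_S$ a total of $\eta_k$ times, it follows that
$$d_{S\setminus\{k\}}-d_S\ge\eta_k-w_k .$$
Also $\sum_{k\in S}\eta_k\ge d_S-f\beta^{i-1}$. Summing over $k\in S$ and using (11), we get
$$(i+1)\,d_i\le i\,d_{i-1}+i\Delta+f\beta^{i-1}.$$
Add these inequalities for $i=3,\dots,6$ and use (12). With $\xi=\beta^2+\beta^3+\beta^4+\beta^5$,
$$7d_6\le(3+\xi)f+21\Delta.\tag{13}$$

### C. Many forms must be common to six users

Let $S=[6]$, and let $n_S$ be the number of slots that are clean for all users in $S$. In any other slot, some $k\in S$ is not clean, and $\dim\mathcal X$ grows by at least $r_{k,t}$. Therefore $\dim\mathcal M\ge2(n-n_S)-\sum_{k\in S}w_k$, that is,
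$$2n_S\ge f+\Delta-\sum_{k\in S}w_k.$$

The forms that user 1 receives in those $n_S$ slots lie in $C_S$. By (11), their rank is at least $n_S-(\Delta-w_1)/2$. Hence
$$2d_6\ge f-\sum_{k=2}^6w_k\ge f-5\Delta.$$

Together with (13), this gives $77\Delta\ge(1-2\xi)f$. For $\beta\le1/2$ we have $1-2\xi\ge1/16$, and for $\Gamma=0$ we have $\xi=0$. Substituting in (10) proves both claims. ∎

## References

[1] J. Zhang and P. Elia, "The synergistic gains of coded caching and delayed feedback," arXiv:1604.06531, 2016.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[3] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012; arXiv:1010.1499.

[4] S. P. Shariatpanahi, S. A. Motahari and B. H. Khalaj, "Multi-server coded caching," *IEEE Trans. Inf. Theory*, 2016.

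[5] N. Naderializadeh, M. A. Maddah-Ali and A. S. Avestimehr, "Fundamental limits of cache-aided interference management," *IEEE Trans. Inf. Theory*, 2017.

[6] E. Lampiris, A. Bazco-Nogueras and P. Elia, "Resolving the feedback bottleneck of multi-antenna coded caching," arXiv:1811.03935.

[7] J. Hachem, U. Niesen and S. Diggavi, "Degrees of freedom of cache-aided wireless interference networks," *IEEE Trans. Inf. Theory*, 2018.

[8] B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[9] M. G. Kang and W. Choi, "Ergodic interference alignment with delayed feedback," arXiv:1303.3100, 2013.

[10] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[11] Y. Yao and S. A. Jafar, "On the generic capacity of $K$-user symmetric linear computation broadcast," arXiv:2209.07602, 2022.

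[12] Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, 2019; arXiv:1702.04563.

[13] S. Lashgari, A. S. Avestimehr and C. Suh, "Linear degrees of freedom of the X-channel with delayed CSIT," *IEEE Trans. Inf. Theory*, 2014; arXiv:1309.0799.
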